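\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\R^n}}
\newcommand{\Rs}{{\R^s}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Id}{\mathrm{Id}}
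\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Curvature densities at infinity and Stokes' formula]
{Lipschitz-Killing curvature densities at infinity of real families and Stokes' formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a closed $C^2$ sub-manifold of $\Rn\times\Rs$, definable in an o-minimal structure over the real field, and let $W_\by\subset\Rn$ be the levels of its projection $\vp$ to $\Rs$. Dutertre and Grandjean proved that the Lipschitz-Killing curvature densities at infinity of $W_\by$ and, for hypersurfaces, the symmetric principal curvature densities at infinity, are continuous in $\by$ outside the generalized critical values of $\vp$.

We give a short direct proof, which shows that these functions are locally Lipschitz. It consists of one application of Stokes' formula on the normal bundle of the levels, together with a bound on the number of normals through a point.
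\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A family of non-compact sub-manifolds of $\Rn$ can change its topology at a regular value of the parameter, because of its behaviour at infinity. The Malgrange-Rabier condition rules this out \cite{Rab,KOS}. Dutertre and Grandjean \cite{DG} showed that it also controls the asymptotic curvature of the members of the family. The purpose of this paper is to prove their theorem by elementary means.

\medskip
Throughout, \emph{definable} refers to a fixed o-minimal expansion of the real field. Let $W$ be a closed definable $C^2$ sub-manifold of $\Rn\times\Rs$ of dimension $d+s$, with $d\geq 0$, and let
$$
\vp:W\to\Rs,\qquad \bw=(\bx,\by)\mapsto\by .
$$
For any subset $X$ of $\Rn\times\Rs$ we write $X_\by:=\{\bx:(\bx,\by)\in X\}$.

The \emph{Rabier number} of a linear mapping $L$ with target $\Rs$ is $\nu(L):=\min_{|\be|=1}|L^*\be|$. A value $\bc$ is a \emph{generalized critical value} of $\vp$ if it is a critical value, or if some sequence $(\bw_k)_k$ of $W$ satisfies
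$$
|\bw_k|\to+\infty,\qquad \vp(\bw_k)\to\bc,\qquad |\bw_k|\cdot\nu(D_{\bw_k}\vp)\to 0 .
$$
These values form the set $K(\vp)$. We put $\Omega:=\Rs\setminus K(\vp)$.

\medskip
Let $Z$ be a closed $C^2$ sub-manifold of $\Rn$ of dimension $d$. For a vector $\bv$ normal to $Z$ at $\bx$, let $\II_\bv$ be the second fundamental form, seen as an endomorphism of $T_\bx Z$. Thus $-\II_\bv\xi$ is the tangential part of the derivative along $\xi$ of any normal field extending $\bv$. Let $\sigma_i(\bx,\bv)$ be the $i$-th elementary symmetric function of its eigenvalues. For $0\leq i\leq d$, the \emph{Lipschitz-Killing curvatures} and their \emph{densities at infinity} are
$$
K_i(Z,\bx):=\int_{\bS(T_\bx Z^\perp)}\sigma_i(\bx,\bu)\,\rd\bu,
\qquad
\kappa_i^\infty(Z):=\lim_{R\to+\infty}\frac{1}{R^{d-i}}\int_{Z\cap\bB_R}K_i(Z,\bx)\,\rd\bx .
$$
Here $\bB_R$ is the closed ball of $\Rn$ with centre $0$ and radius $R$, and $\bS(E)$ is the unit sphere of $E$. If $Z$ is a hypersurface oriented by a unit normal field $\bu$, and $X$ is a definable subset of $\Rn$, one also considers
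$$
\sigma_i^\infty(Z):=\lim_{R\to+\infty}\frac{1}{R^{n-1-i}}\int_{Z\cap\bB_R}\sigma_i(\bx,\bu(\bx))\,\rd\bx,
\qquad
\Theta_n^\infty(X):=\lim_{R\to+\infty}\frac{\cH_n(X\cap\bB_R)}{R^n},
$$
where $\cH_k$ is the $k$-dimensional Hausdorff measure.

\begin{maintheorem}
Let $U$ be a union of connected components of $\vp^{-1}(\Omega)$, for instance $\vp^{-1}(\Omega)$ itself.

\smallskip\noindent
1) For $i=0,\ldots,d$, the function $\by\mapsto\kappa_i^\infty(U_\by)$ is well defined and locally Lipschitz over $\Omega$.

\smallskip\noindent
Assume further that $W=\{F=0\}$, where $0$ is a regular value of the $C^2$ definable function $F:\Rn\times\Rs\to\R$, and orient the levels by $-\nabla_\bx F$.

\smallskip\noindent
2) For $i=0,\ldots,n-1$, the same holds for $\by\mapsto\sigma_i^\infty(U_\by)$.

\smallskip\noindent
3) The same holds for $\by\mapsto\Theta_n^\infty(\cU_\by)$, where $\cU$ is any union of connected components of $\{F\leq0\}\cap(\Rn\times\Omega)$.
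\end{maintheorem}

With ``continuous'' in place of ``locally Lipschitz'', this is Theorem II of \cite{DG} in its complete form (Theorems 14.3 and 16.2 of the arXiv version). The proof given there uses the Gauss-Bonnet formulas of \cite{Du1,Du2} to express the densities through Euler characteristics of links at infinity of plane sections. It then needs fibration theorems for levels, sub-levels and links. It also needs the stability of the Malgrange-Rabier condition under generic plane sections, which comes from a blowing-up at infinity, $\mathbf t$-regularity and Thom stratifications. We use none of this. In particular, the results on $K(\vp)$ gathered in Theorem I of \cite{DG} are not needed, and apart from the closedness and definability of $K(\vp)$ we do not revisit them.

\medskip
Our argument is as follows. Curvature integrals are integrals, over the normal bundle, of the volume form in the variable $\bz=\bx+\bv$. We cut off this form by a function of $\bz$ and $|\bv|^2$ only. Its exterior derivative then involves the speed of the levels, but no derivative of that speed, and the Malgrange-Rabier condition is exactly a bound on the speed. This gives a Lipschitz constant which does not depend on the radius of the cut-off. Such cut-offs are sufficient, since far away on a given level $\bx$ and $\bv$ are almost orthogonal, so that $|\bz|^2-|\bv|^2$ can replace $|\bx|^2$.

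\medskip
The theorem of \cite{DG} was preceded by \cite{Gra,DG0}, on the total Gauss-Kronecker curvature. In the local setting, Comte and Merle \cite{CoMe} obtained the continuity of Lipschitz-Killing invariants along Verdier strata. Nguyen and Valette \cite{NV} showed that these invariants are locally Lipschitz there, by means of stratified isotopies and the homology of plane sections. Dinh and Pham \cite{DP} proved a Lipschitz property for the tangent directions at infinity of the levels of a polynomial. To our recollection, Dinh and Nguyen \cite{DN} obtained the Lipschitz continuity of the curvature densities at infinity for the levels of one definable function. We were not able to consult that text. Our contribution is the proof, and we claim no priority for the Lipschitz conclusion.

The tools have classical sources. The Jacobian of $\bx+\bv$ is that of Weyl's tube formula \cite{Wey}, see also \cite[\S6]{Mil}. Writing curvatures as integrals of forms is the principle of the normal cycle \cite{Zah}. Stokes' formula is used in this way to compare curvature measures in \cite{CM}, and general first variation formulas for such integrals can be found in \cite{BB} and \cite[\S4.1]{Fu}. Closest in spirit is the stability theorem for intrinsic volumes of compact sets of Cohen-Steiner and Commaret \cite{CC}, following \cite{CE}. It rests on the persistent homology of distance functions to points, and Identity \eqref{eq:key} below can be seen as an infinitesimal counterpart of that idea.

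\medskip
Sections \ref{s:omin} and \ref{s:MR} contain one preliminary lemma each. Section \ref{s:normal} transfers the curvature integrals to the normal bundle and shows that the densities exist. Section \ref{s:var} is the core of the proof. Point 1) is deduced in Section \ref{s:main}, and points 2) and 3) in Section \ref{s:hyp}.

\section{Notations and o-minimal reminders}\label{s:omin}

Let $b_n:=\cH_n(\bB_1)$. Manifolds of dimension $0$ carry the counting measure. At a given point of a sub-manifold of $\Rn$, we write $\eta^\top$ and $\eta^\perp$ for the tangential and normal parts of a vector $\eta$. From analysis we use the area formula and Stokes' formula on $C^1$ sub-manifolds \cite{Fed}. From o-minimality we use three basic facts \cite{vdD}.

\smallskip\noindent
(O1) A definable set has finitely many connected components, each of them definable. In a definable family their number is bounded.

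\noindent
(O2) A definable function $]a,+\infty[\,\to\R$ is ultimately $C^1$ and monotonic. If it takes finitely many values, it is ultimately constant.

\noindent
(O3) A definable surjection has a definable section.

\smallskip
The next lemma is the familiar fact that secants and tangents agree at infinity.

\begin{lemma}\label{lem:cone}
Let $Z$ be a definable $C^1$ sub-manifold of $\Rn$. Then $|\bx^\perp|=o(R)$ as $R\to+\infty$, uniformly for $\bx\in Z\cap\bB_R$.
\end{lemma}

\begin{proof}
It suffices to show that $\{\bx\in Z:|\bx^\perp|\geq\ve|\bx|\}$ is bounded for each $\ve>0$. If it is not, by (O3) and (O2) it contains a definable $C^1$ path $r\mapsto r\theta(r)$, defined for large $r$, with $|\theta|=1$. The velocity $\theta+r\theta'$ is tangent to $Z$, so that $r|\theta'|\geq|\theta^\perp|\geq\ve$. Hence $\theta$ has infinite length near $+\infty$. This is impossible, since its coordinates are bounded and ultimately monotonic.
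\end{proof}

\section{Malgrange-Rabier condition and speed of the levels}\label{s:MR}

The set $\Omega$ is given by a first order formula, thus it is definable. It is open by the following lemma, which is all we need to know about generalized critical values.

\begin{lemma}\label{lem:speed}
For each $\bc\in\Omega$ there exist an open ball $B\subset\Omega$ centred at $\bc$ and a constant $C$ with the following property: for all $(\bx,\by)\in\vp^{-1}(B)$ and all unit vectors $\be\in\Rs$, there is $\bV\in\Rn$ such that
\begin{equation}\label{eq:speed}
(\bV,\be)\in T_{(\bx,\by)}W\quad\text{and}\quad|\bV|\leq C(1+|\bx|).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that a sequence $\bw_k=(\bx_k,\by_k)$ of $W$ satisfies $\by_k\to\bc$ and $(1+|\bx_k|)\,\nu(D_{\bw_k}\vp)\to0$. Since $W$ is closed, the sequence either accumulates at a critical point of $\vp$ over $\bc$, or goes to infinity. In both cases $\bc\in K(\vp)$, which is excluded. Therefore
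$$
(1+|\bx|)\,\nu(D_\bw\vp)\geq 1/C\quad\text{on }\vp^{-1}(B)
$$
for some $B$ and some $C>0$. This inequality also gives $B\subset\Omega$. With $L:=D_\bw\vp$, the vector $(\bV,\be):=L^*(LL^*)^{-1}\be$ has norm at most $1/\nu(L)$.
\end{proof}

\section{On the normal bundle of the levels}\label{s:normal}

If $d=n$ then $W$ is open and closed in $\Rn\times\Rs$, and there is nothing to prove. From now on $d<n$.

Since $\vp$ is a $C^2$ submersion over $\Omega$, the set
$$
S:=\{(\bx,\bu,\by):\ \by\in\Omega,\ \bx\in W_\by,\ \bu\in\bS(T_\bx W_\by^\perp)\}
$$
is a definable $C^1$ sphere bundle over $\vp^{-1}(\Omega)$. It is closed in $\Rn\times\Rn\times\Omega$. To treat oriented and non-oriented curvatures together, \emph{we fix a union $A$ of connected components of $S$}. It is definable, and open and closed in $S$. For $0\leq j\leq d$ let
$$
k_j(\bx,\by):=\int_{\{\bu\,:\,(\bx,\bu,\by)\in A\}}\sigma_j(\bx,\bu)\,\rd\bu,
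\qquad
I_j(\by,R):=\frac{1}{R^{d-j}}\int_{W_\by\cap\bB_R}k_j(\bx,\by)\,\rd\bx .
$$
We work on the definable $C^1$ manifold
$$
N:=\{(\bx,\bv,\by):\ \bv=r\bu,\ r>0,\ (\bx,\bu,\by)\in A\}.
$$
Its projection to $\Omega$ is a submersion, whose level $N_\by$ is an open subset of the normal bundle of $W_\by$ and has dimension $n$. We put
$$
\bz:=\bx+\bv,\qquad\rho:=|\bv|^2,\qquad\omega:=\rd z_1\wedge\cdots\wedge\rd z_n .
$$

A vector $(\xi,\eta)$ tangent to $N_\by$ at $(\bx,\bv)$ satisfies $\xi\in T_\bx W_\by$ and $\eta^\top=-\II_\bv\xi$. Hence $(\xi,\eta)\mapsto\xi+\eta^\perp$ is an isomorphism of $T_{(\bx,\bv)}N_\by$ onto $\Rn$, which depends continuously on $(\bx,\bv,\by)$. We orient $N_\by$ by this isomorphism, under which the Euclidean volume corresponds to the measure $\rd\bv\,\rd\bx$. Since $\rd\bz(\xi,\eta)=(\Id-\II_\bv)\xi+\eta^\perp$, we have on $N_\by$
$$
\omega=J\,\rd\bv\,\rd\bx,\qquad\text{where}\quad
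J(\bx,r\bu):=\det(\Id-r\,\II_\bu)=\sum_{j=0}^d(-r)^j\sigma_j(\bx,\bu).
$$
Let $h,g$ be bounded Borel functions on $[0,+\infty[$ with bounded supports. Polar coordinates in the normal spaces give
\begin{equation}\label{eq:weyl}
\frac1{R^n}\int_{N_\by}h\Big(\frac{|\bx|^2}{R^2}\Big)g\Big(\frac{|\bv|}{R}\Big)\,\omega
=\sum_{j=0}^d\frac{\mu_j(g)}{R^{d-j}}\int_{W_\by}h\Big(\frac{|\bx|^2}{R^2}\Big)k_j(\bx,\by)\,\rd\bx,
\end{equation}
where $\mu_j(g):=\int_0^\infty g(r)(-r)^jr^{n-d-1}\rd r$.

\medskip
Integrals against $\omega$ can also be computed by counting normals. For $\bq\in\Rn$ let
$$
P(\by,\bq):=\{(\bx,\bv)\in N_\by:\ \bx+\bv=\bq,\ J(\bx,\bv)\neq0\}.
$$

\begin{lemma}\label{lem:count}
There is an integer $m$ such that every $P(\by,\bq)$ has at most $m$ points. If $\psi$ is a bounded Borel function on $N_\by$ vanishing outside $\{|\bz|\leq R\}$, then
\begin{equation}\label{eq:count}
\int_{N_\by}\psi\,\omega=\int_{\Rn}\Big(\sum_{P(\by,\bq)}\psi\cdot\sign J\Big)\rd\bq,
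\end{equation}
and consequently
\begin{equation}\label{eq:mass}
\Big|\int_{N_\by}\psi\,\omega\Big|\leq m\,b_nR^n\sup|\psi| .
\end{equation}
\end{lemma}

\begin{proof}
On the open subset $\{J\neq0\}$ of $N_\by$ the mapping $\bz$ is a local diffeomorphism. Thus the $P(\by,\bq)$ form a definable family of discrete sets, and (O1) provides $m$. Equation \eqref{eq:count} is the change of variables formula on this open subset, outside which $\omega$ vanishes.
\end{proof}

The existence of the densities, known from \cite{Du1,Du2}, follows at once.

\begin{proposition}\label{prop:exist}
Each $I_j$ is bounded on $\Omega\times\,]0,+\infty[$, and $I_j^\infty(\by):=\lim_{R\to+\infty}I_j(\by,R)$ exists for every $\by\in\Omega$.
\end{proposition}

\begin{proof}
Fix $\lambda>0$ and let $D_R:=\{|\bx|\leq R,\ |\bv|\leq\lambda R\}$. Computing $R^{-n}\int_{N_\by\cap D_R}\omega$ by \eqref{eq:weyl} and by \eqref{eq:count} gives
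$$
\sum_{j=0}^d\frac{(-1)^j\lambda^{n-d+j}}{n-d+j}\,I_j(\by,R)
=\int_{\bB_{1+\lambda}}\Big(\sum_{P(\by,R\bq)\cap D_R}\sign J\Big)\rd\bq .
$$
For fixed $\by$ and $\bq$, the integrand is a definable function of $R$ with values in $\{-m,\ldots,m\}$, so it is ultimately constant. The right-hand side is therefore bounded independently of $(\by,R)$, and it has a limit as $R\to+\infty$ by dominated convergence. We conclude by taking $\lambda=1,\ldots,d+1$ and solving the resulting Vandermonde system.
\end{proof}

\section{Smooth cut-off and first variation}\label{s:var}

Fix $i\in\{0,\ldots,d\}$. The linear forms $\mu_0,\ldots,\mu_d$ are independent on $C_c^\infty(]0,1[)$, because distinct powers of $r$ are. So we can choose $g$ in this space with
$$
\mu_i(g)=1\quad\text{and}\quad\mu_j(g)=0\ \text{ for } j\neq i .
$$
Let $h:\R\to[0,1]$ be smooth and non-increasing, equal to $1$ on $]-\infty,\frac12]$ and to $0$ on $[1,+\infty[$. The function
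$$
G(\bz,\rho):=h(|\bz|^2-\rho)\,g(\sqrt\rho)
$$
is smooth, with compact support contained in $\bB_2\times\,]0,1[$. For $R\geq1$ we define
$$
G_R(\bz,\rho):=G\Big(\frac{\bz}{R},\frac{\rho}{R^2}\Big),
\qquad
T(\by,R):=\frac1{R^n}\int_{N_\by}G_R\,\omega .
$$
As a function of $(\bx,\bv)$, the cut-off $G_R$ is supported in
$$
E_R:=\{|\bz|\leq2R,\ |\bv|\leq R\},\qquad\text{on which }|\bx|\leq3R .
$$

The first proposition concerns one level at a time. No uniformity in $\by$ is needed.

\begin{proposition}\label{prop:limit}
There is a constant $\gamma>0$ such that, for every $\by\in\Omega$,
$$
\lim_{R\to+\infty}T(\by,R)=\gamma\,I_i^\infty(\by).
$$
\end{proposition}

\begin{proof}
The function $H_R:=h(|\bx|^2/R^2)\,g(|\bv|/R)$ also vanishes outside $E_R$. On $N_\by\cap E_R$, Lemma \ref{lem:cone} gives, uniformly,
$$
\big|\,|\bz|^2-\rho-|\bx|^2\big|=2|\la\bx,\bv\ra|\leq2R\,|\bx^\perp|=o(R^2).
$$
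Since $h$ is Lipschitz and $g$ is bounded, $G_R-H_R$ tends to $0$ uniformly on $N_\by$. By \eqref{eq:mass}, then by \eqref{eq:weyl} and the choice of $g$,
$$
T(\by,R)+o(1)=\frac1{R^n}\int_{N_\by}H_R\,\omega
=\frac1{R^{d-i}}\int_{W_\by}h\Big(\frac{|\bx|^2}{R^2}\Big)k_i(\bx,\by)\,\rd\bx .
$$
Writing $h(u)=\int_u^\infty|h'(\tau)|\,\rd\tau$ and using Fubini's theorem, the last term equals
$$
\int_{1/2}^1|h'(\tau)|\,\tau^{\frac{d-i}2}\,I_i(\by,\sqrt\tau R)\,\rd\tau .
$$
Proposition \ref{prop:exist} gives the result, with $\gamma:=\int_{1/2}^1|h'(\tau)|\,\tau^{\frac{d-i}2}\rd\tau$.
\end{proof}

The second proposition compares two levels at a fixed radius.

\begin{proposition}\label{prop:lip}
Let $B$ and $C$ be as in Lemma \ref{lem:speed}. There is a constant $M$ such that, for all $\by_0,\by_1\in B$ and all $R\geq1$,
$$
|T(\by_1,R)-T(\by_0,R)|\leq M\,|\by_1-\by_0| .
$$
\end{proposition}

\begin{proof}
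Let $\ell:=|\by_1-\by_0|>0$, and parametrize the segment $[\by_0,\by_1]$ as $\by(t)=\by_0+t\be$, with $|\be|=1$ and $0\leq t\leq\ell$. The part $\cN$ of $N$ lying over this segment is a $C^1$ manifold with boundary of dimension $n+1$, on which $t$ is a submersion. We orient it by $\rd t$ followed by the orientation of the levels, so that $\partial\cN=N_{\by_1}-N_{\by_0}$.

At a point $(\bx,\bv,\by)$ of $\cN$, take $\bV$ as in \eqref{eq:speed}. If $(\xi,\eta,\tau\be)$ is tangent to $\cN$, then $(\xi,\tau\be)$ is tangent to $W$. Hence $\xi-\tau\bV$ is tangent to $W_\by$, and so it is orthogonal to $\bv$. This means that on $\cN$
$$
\la\bv,\rd\bx\ra=a\,\rd t,\qquad\text{where }a:=\la\bv,\bV\ra .
$$
In particular $a$ is continuous, and on $E_R$ we have $|a|\leq CR(1+3R)\leq4CR^2$. Now $\rd\rho=2\la\bv,\rd\bz\ra-2\la\bv,\rd\bx\ra$, and $\rd z_k\wedge\omega=0$ for every $k$. Therefore on $\cN$
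\begin{equation}\label{eq:key}
\rd(G_R\,\omega)=\partial_\rho G_R\;\rd\rho\wedge\omega=-2a\,\partial_\rho G_R\;\rd t\wedge\omega .
\end{equation}

The form $G_R\,\omega$ is smooth on the ambient space, and its support meets $\cN$ in a compact set. Indeed, on this support $\bx$ and $\bv$ are bounded and $|\bv|$ is bounded away from $0$, while $A$ is closed in $\Rn\times\Rn\times\Omega$. Stokes' formula and Fubini's theorem yield
$$
T(\by_1,R)-T(\by_0,R)=-\frac{2}{R^n}\int_0^\ell\Big(\int_{N_{\by(t)}}a\,\partial_\rho G_R\;\omega\Big)\rd t .
$$
The function $a\,\partial_\rho G_R$ vanishes outside $E_R$. Since $|\partial_\rho G_R|\leq R^{-2}\sup|\partial_\rho G|$, it is bounded by $4C\sup|\partial_\rho G|$. Estimate \eqref{eq:mass} gives the result, with $M:=2^{n+3}m\,b_nC\sup|\partial_\rho G|$.
\end{proof}

\section{Lipschitz continuity of the curvature densities at infinity}\label{s:main}

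\begin{theorem}\label{thm:A}
For every union $A$ of connected components of $S$ and every $i=0,\ldots,d$, the function $I_i^\infty$ is locally Lipschitz over $\Omega$.
\end{theorem}

\begin{proof}
Let $R$ go to $+\infty$ in Proposition \ref{prop:lip}. By Proposition \ref{prop:limit}, the function $I_i^\infty$ is $(M/\gamma)$-Lipschitz on $B$.
\end{proof}

\begin{proof}[Proof of point 1) of the Main Theorem]
Take for $A$ the part of $S$ lying over $U$. Then $k_i(\bx,\by)$ equals $K_i(U_\by,\bx)$ on $U_\by$ and vanishes on the rest of $W_\by$. Thus $I_i^\infty(\by)=\kappa_i^\infty(U_\by)$, and Theorem \ref{thm:A} applies.
\end{proof}

\section{The case of families of hypersurfaces}\label{s:hyp}

Let $W=\{F=0\}$ be as in the second part of the Main Theorem, so that $d=n-1$. The points of $W$ where $\nabla_\bx F$ vanishes are critical for $\vp$, so none of them lies over $\Omega$.

\begin{proof}[Proof of point 2)]
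The double covering $S\to\vp^{-1}(\Omega)$ has the continuous section $\bu=-\nabla_\bx F/|\nabla_\bx F|$. The image $A$ of $U$ by this section is open and closed in $S$. For this choice $I_i^\infty(\by)=\sigma_i^\infty(U_\by)$, and Theorem \ref{thm:A} applies.
\end{proof}

\begin{proof}[Proof of point 3)]
We have $R^{-n}\cH_n(\cU_\by\cap\bB_R)=\int_{\bB_1}\mathbf 1_{\cU_\by}(R\bq)\,\rd\bq$. For each $\bq$ the integrand is ultimately constant in $R$, so $\Theta_n^\infty(\cU_\by)$ exists by dominated convergence.

Let $B$ and $C$ be as in Lemma \ref{lem:speed}, and parametrize a segment $[\by_0,\by_1]$ of $B$ as in the proof of Proposition \ref{prop:lip}. Let $\Sigma:=\bigcup_{0\leq t\leq\ell}W_{\by(t)}$ be the region swept by the levels. If $\bx\notin\Sigma$, then $F$ has constant sign on the connected set $\{\bx\}\times[\by_0,\by_1]$, which is therefore contained in $\cU$ or disjoint from it. So $\cU_{\by_0}$ and $\cU_{\by_1}$ coincide outside $\Sigma$.

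The set $\Sigma$ is the image of $\vp^{-1}([\by_0,\by_1])$ by $(\bx,\by)\mapsto\bx$. With respect to the measure $\rd\cH_{n-1}\,\rd t$, the Jacobian of this mapping is $|\bV^\perp|\leq C(1+|\bx|)$. Moreover Proposition \ref{prop:exist}, with $A=S$ and $j=0$, gives a constant $C_0$ such that $\cH_{n-1}(W_\by\cap\bB_R)\leq C_0R^{n-1}$ for all $\by\in\Omega$ and $R>0$. By the area formula,
$$
\big|\cH_n(\cU_{\by_1}\cap\bB_R)-\cH_n(\cU_{\by_0}\cap\bB_R)\big|
\leq\cH_n(\Sigma\cap\bB_R)\leq CC_0\,(1+R)R^{n-1}\,|\by_1-\by_0| .
$$
Dividing by $R^n$ and letting $R$ go to $+\infty$ ends the proof.
\end{proof}

\begin{remark}
The densities need not be differentiable over $\Omega$, even for analytic semi-algebraic data. Let $F(x_1,x_2,y):=\sqrt{1+y^2x_1^2}-x_2$. The vector $(0,\partial_yF,1)$ is tangent to $W$ and has norm at most $\sqrt{1+x_1^2}\leq|\bw|$. Hence $|\bw|\cdot\nu(D_\bw\vp)\geq1$ on $W$, and $K(\vp)$ is empty. The level $W_y$ is a convex graph with asymptotic slopes $\pm|y|$, so that $\sigma_1^\infty(W_y)=2\arctan|y|$.
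\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} A. Bernig and L. Br\"ocker, \emph{Valuations on manifolds and Rumin cohomology}, J. Differential Geom. 75 (2007), 433--457.

\bibitem{CC} D. Cohen-Steiner and A. Commaret, \emph{Persistent intrinsic volumes}, arXiv:2407.14469.

\bibitem{CE} D. Cohen-Steiner and H. Edelsbrunner, \emph{Inequalities for the curvature of curves and surfaces}, Found. Comput. Math. 7 (2007), 391--404.

\bibitem{CM} D. Cohen-Steiner and J.-M. Morvan, \emph{Second fundamental measure of geometric sets and local approximation of curvatures}, J. Differential Geom. 74 (2006), 363--394.

\bibitem{CoMe} G. Comte and M. Merle, \emph{\'Equisingularit\'e r\'eelle II: invariants locaux et conditions de r\'egularit\'e}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008), 221--269.

\bibitem{DN} S. T. Dinh and N. Nguyen, \emph{Lipschitz continuity of Lipschitz-Killing curvature densities at infinity} (cited from memory).

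\bibitem{DP} S. T. Dinh and T. S. Pham, \emph{Some variational properties of tangent directions at infinity of real algebraic sets}, arXiv:2105.10345.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser. 248, Cambridge University Press, 1998.

\bibitem{Du1} N. Dutertre, \emph{A Gauss-Bonnet formula for closed semi-algebraic sets}, Adv. Geom. 8 (2008), 33--51.

\bibitem{Du2} N. Dutertre, \emph{Euler characteristic and Lipschitz-Killing curvatures of closed semi-algebraic sets}, Geom. Dedicata 158 (2012), 167--189.

\bibitem{DG0} N. Dutertre and V. Grandjean, \emph{Gauss-Kronecker curvature and equisingularity at infinity of definable families}, arXiv:1903.08001.

\bibitem{DG} N. Dutertre and V. Grandjean, \emph{Equi-singularity of real families and Lipschitz-Killing curvature densities at infinity}, Ann. Inst. Fourier 74 (2024), 2379--2423; arXiv:2303.11474.

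\bibitem{Fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{Fu} J. H. G. Fu, \emph{Intersection theory and the Alesker product}, arXiv:1408.4106.

\bibitem{Gra} V. Grandjean, \emph{On the total curvatures of a tame function}, arXiv:0708.0465.

\bibitem{KOS} K. Kurdyka, P. Orro and S. Simon, \emph{Semialgebraic Sard theorem for generalized critical values}, J. Differential Geom. 56 (2000), 67--92.

\bibitem{Mil} J. Milnor, \emph{Morse theory}, Ann. of Math. Studies 51, Princeton University Press, 1963.

\bibitem{NV} N. Nguyen and G. Valette, \emph{Whitney stratifications and the continuity of local Lipschitz-Killing curvatures}, Ann. Inst. Fourier 68 (2018), 2253--2276.

\bibitem{Rab} P. J. Rabier, \emph{Ehresmann fibrations and Palais-Smale conditions for morphisms of Finsler manifolds}, Ann. of Math. 146 (1997), 647--691.

\bibitem{Wey} H. Weyl, \emph{On the volume of tubes}, Amer. J. Math. 61 (1939), 461--472.

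\bibitem{Zah} M. Z\"ahle, \emph{Integral and current representation of Federer's curvature measures}, Arch. Math. 46 (1986), 557--567.

\end{thebibliography}

\end{document}
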